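# Evolutionary structure generation with exact correlations: High Entropy Alloys

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an evolutionary algorithm that provably generates High Entropy Alloy (HEA) structures with no error in the composition or in any prescribed pair or multisite correlation. Consider $Q$ correlation functions of bounded order and range $R$, and a supercell of $N$ primitive cells whose periods exceed a constant multiple of $R$. If $N$ exceeds $QR^3$ by a polylogarithmic factor, a perfect special quasirandom structure (SQS) exists if and only if the ideal cluster counts are integers. It is found in $O(QN)$ operations, the cost of evaluating the correlations directly once. The same method realizes prescribed short-range order exactly, throughout a ball of targets whose radius is optimal up to a constant. For pair correlations we also give a closed formula with explicit sizes. It yields a 32,768-atom quaternary FCC structure whose Warren–Cowley parameters vanish in the first 50 shells.

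## I. Introduction

HEAs combine several principal elements on one lattice and are studied for their unusual mechanical and functional properties [1]. An atomistic calculation on such a material starts by placing the elements in a periodic cell. In the SQS approach [2], the placement is chosen so that selected cluster correlations approximate those of the random alloy. The standard generators use stochastic search [3–6]. They neither guarantee an exact match nor decide whether one exists.

Tetsassi Feugmo *et al.* [7] accelerated the search with neural evolution structures (NESs) and reported a speed-up of about 1000. Their fitted generation time is quadratic in the number of atoms, and the output is approximate. Their 40,000-atom example took 328 minutes and contains 32% Ni for a target of 25%. The later PyHEA code [8] treats 256,000 atoms in about 35 seconds on a GPU, but it is also heuristic. Exhaustive search with decision diagrams [9] is rigorous. For the equiatomic quaternary FCC alloy it reaches 20 sites and two exactly matched shells. Hart and Reith [10] pursue a different goal, selecting small cells by their energy error.

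Mathematical work on SQSs has analysed selection within a nonzero tolerance [11,12]. The closest exact results known to us concern orthogonal arrays. Kuperberg, Lovett and Peled [13] proved that arrays of polynomial size exist, without the translation structure of a crystal. Circulant orthogonal arrays [14] are the one-dimensional analogue of perfect SQSs. We know of no published theorem that gives exact multisite correlations in every admissible supercell of polynomial size.

Here we prove such a theorem, with a running time linear in the number of atoms. We plant collective mutations in the cell, designed so that greedy selection cannot stall far from the target. Reserving a flexible substructure to remove a final error is the absorbing method of combinatorics [15]. Our analysis also uses the small-ball argument of Ref. [16], and our closed formula adapts Golay constructions [17,18].

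Section II describes the workflow, the representation, the mutations and the fitness. Section III proves the guarantees and treats FCC examples. Section IV concludes. All results are mathematical, and no simulations or timings are reported.

## II. Methods

### A. General workflow

The input consists of a lattice, a supercell, a composition, a list of clusters and their target counts. The algorithm has five steps.

1. Sort the clusters of each order into nested classes, using their coordinates modulo $1,2,4,\dots$
2. For each class, plant a *bank* of two-state mutations, called *switches*.
3. Occupy all other sites independently at the given composition.
4. Visit the banks by increasing cluster order, and within each order from coarse to fine classes. In each bank, flip randomly chosen switches and keep a flip if it improves the fitness.
5. In the finest banks of each order, where a flip changes one count of that order by at most one, set the switches to cancel the remaining error.

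### B. Representation of crystal structures

The sites are $\mathbb Z^3\times\{1,\dots,b\}$, where $b=1$ for FCC and BCC and $b=2$ for HCP. Distances between sites are maximum-norm distances between their cell coordinates. A supercell is a sublattice $\Lambda\subset\mathbb Z^3$ of index $N$, and $L$ is the length of its shortest nonzero vector. A structure $\sigma$ is a $\Lambda$-periodic assignment of species $0,\dots,s-1$ to the sites. The nominal concentrations are $c_a>0$, and species $0$ is called the host.

A *cluster* $\alpha=(A,a)$ is a finite set $A$ of sites with a non-host species $a_u$ attached to each $u\in A$, taken up to translation. Its order is $|A|$. Its count and its centred correlation are

$$
n_\alpha=\sum_{x\in\mathbb Z^3/\Lambda}\ \prod_{u\in A}\mathbf 1[\sigma(x+u)=a_u],\qquad
y_\alpha=\sum_{x\in\mathbb Z^3/\Lambda}\ \prod_{u\in A}\big(\mathbf 1[\sigma(x+u)=a_u]-c_{a_u}\big).\tag{1}
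$$

We call $x+A$ a *placement*. Counts involving the host follow by inclusion–exclusion.

Let $\mathcal K$ be a list of $Q$ clusters of order at most $k$ and diameter at most $R$, where $R\ge1$. We assume that it contains all one-site clusters and all nonempty subclusters of its members. Expanding Eq. (1) gives

$$
y_\alpha=n_\alpha+\sum_{B\subsetneq A}n_{\alpha|B}\prod_{u\in A\setminus B}(-c_{a_u}),\qquad n_\emptyset=N.\tag{2}
$$

This relation is triangular and hence invertible. The ideal random alloy has $y=0$, or equivalently $n^0_\alpha=N\prod_u c_{a_u}$. A *target* is an integer vector $n^*\in\mathbb Z^{\mathcal K}$, and $y^*$ is its image under Eq. (2).

Correlation vectors carry the Euclidean norm. Constants, including those in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $b$, $k$ and the composition. Put

$$
\lambda=\log_2(2QR),\qquad \rho=\min\{j:2^j>2R\},\qquad M_j=8^{\rho-j},\qquad m=M_0\asymp R^3 .
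$$

Two clusters belong to the same *class of level $j$*, for $0\le j\le\rho$, if after a translation their sites can be matched so that species, sublattices and coordinates modulo $2^j$ agree. There are $O(1)$ classes at level $0$. Each class splits into at most $8^k$ children at the next level. At level $\rho$ every class is a single cluster, since two difference vectors of length at most $R$ that agree modulo $2^\rho$ are equal.

### C. Mutations

Let $\Gamma$ be a class of order $g$ and level $j$, with representative sites $u_1,\dots,u_g$ and species $a_1,\dots,a_g$. The *core* is a cube of $2^{\rho+1}$ cells per side, and the *box* is the core with a margin of width $R$. For $j<\rho$, let $Z_i$ consist of the core sites on the sublattice of $u_i$ that are congruent to $u_i$ modulo $2^j$. For $j=\rho$, translate the representative into the core and set $Z_i=\{u_i\}$.

Put $\varepsilon=\min_a c_a/k$. Each site $z$ of the box independently receives at most one tag. For each $i$ with $z\in Z_i$, the tags $(i,+1)$ and $(i,-1)$ have probability $\varepsilon/2$ each. Define $X_i(z)=\xi$ if the tag is $(i,\xi)$, and $X_i(z)=0$ otherwise.

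Each $t\in\{\pm1\}^g$ now specifies a filling of the box:

- A site tagged $(i,\xi)$ holds $a_i$ if $t_i\xi=1$, and holds the host otherwise.
- An untagged site holds a random species that is the same for every $t$. Its law is chosen so that the unconditional law of the site is $(c_a)$.

The second choice is possible because tags contribute probability at most $k\varepsilon/2<c_a$ to any species. Thus, **for each fixed $t$, the filling is an ideal random alloy.**

A *switch* occupies $2^{g-1}$ translates of the box, indexed by $(t_1,\dots,t_{g-1})$. All of them use the same tags and the same untagged species. In state $\eta=\pm1$, they are filled using $t_g=\eta\,t_1\cdots t_{g-1}$. The two states are therefore the two halves of a two-level factorial design. Different switches are sampled independently, and all boxes are placed more than $R$ apart.

A placement containing a tagged site lies inside one box. Consequently the switches act additively:

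$$
y=\bar y+\tfrac12\sum_i\eta_i v_i .\tag{3}
$$

Here $\bar y$ is the average of $y$ over all switch states, and $v_i$ is the change caused by moving switch $i$ from $-1$ to $+1$.

### D. Fitness functions

During the run we maintain the residual

$$
d=y^*-\bar y-\tfrac12\sum_{i\text{ in visited banks}}\eta_iv_i ,
$$

where the current bank counts as visited. The fitness of the bank of $\Gamma$ is $F_\Gamma=|d_\Gamma|^2$, with $d_\Gamma$ the restriction of $d$ to $\Gamma$. At level $j<\rho$, the bank starts from uniformly random states and evolves until

$$
|d_\Gamma|\le r_\Gamma:=\frac{4C_2}{\gamma}\lambda^k|\Gamma|\sqrt{M_j}.\tag{4}
$$

The constants $\gamma$ and $C_2$ come from Lemma 2 below.

Let $\Delta$ be an upper bound for $\mathbb E|y^*-\bar y|$, and put $K_*=\lceil\Delta/\sqrt m+Q\lambda^{k+1}\rceil$. The number of switches in the bank of $\Gamma$ is

$$
K_\Gamma=\begin{cases}C_3^{\,g}K_*&\text{at level }0\text{ and order }g,\\[2pt]
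\lceil C_1\lambda^k|\Gamma'|\rceil&\text{at higher levels, where }\Gamma'\text{ is the parent of }\Gamma .\end{cases}\tag{5}
$$

The large integers $C_1\le C_3$ are chosen in that order below. Each level $j\geq1$ has $O(Q\lambda^k)$ switches, so the total number is $O(K_*)$.

## III. Results and Discussion

### A. Exactness and computation time

We count arithmetic operations and random draws at unit cost.

**Theorem 1.** *There are constants $C,\delta>0$ such that the following holds. Suppose*

$$
L\ge CR,\qquad N\ge C\,QR^3\lambda^{k+1}.\tag{6}
$$

*Then every target with $|y^*|\le\delta N/R^{3/2}$ is attained exactly by a structure on the given supercell. The algorithm finds one in $O(QN)$ operations with probability at least $1/2$. The output coincides with an ideal random sample outside*

$$
V=O\!\left(R^{3/2}\big(\sqrt{NQ}+|y^*|\big)+QR^3\lambda^{k+1}\right)\tag{7}
$$

*sites.*

Success can be checked in $O(QN)$ operations. Repeating the run therefore gives a certified structure in expected time $O(QN)$.

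SQS codes usually match averages over symmetry orbits or coordination shells. Partition $\mathcal K$ into any such groups. Call a structure a *perfect SQS* if $\sum_{\alpha\in G}n_\alpha=\sum_{\alpha\in G}n^0_\alpha$ for every group $G$.

**Corollary.** *Under Eq. (6), a perfect SQS exists if and only if every $\sum_{\alpha\in G}n_\alpha^0$ is an integer. For a fixed list $\mathcal K$, one is then found in expected time $O(N)$ by altering $O(\sqrt N)$ sites of a random sample. There are at least $\exp\big(bNS-O(\sqrt N)\big)$ of them, where $S=-\sum_ac_a\ln c_a$.*

*Proof.* Necessity holds because counts are integers. For sufficiency, round each $n^0_\alpha$ up or down while preserving the group sums. Equation (2) gives $|y^*|=O(\sqrt Q)$, so Theorem 1 applies. For fixed $\mathcal K$ it gives $V=O(\sqrt N)$.

By Chebyshev's inequality, with probability at least $3/4$ the pattern sampled outside the boxes has individual probability at most $\exp\big(-(bN-V)S+O(\sqrt N)\big)$. Patterns that satisfy this bound and extend to a perfect SQS thus have total probability at least $1/4$. This gives the count. ∎

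Perfect SQSs therefore retain the full ideal mixing entropy per site as $N\to\infty$. Both orders in the corollary are optimal. Writing the structure takes time of order $N$, and the species counts of a random sample already deviate by order $\sqrt N$.

### B. Convergence of the evolution

**Lemma 1.** *Let $v$ be the effect of a switch for a class $\Gamma$ of order $g$ and level $j$, and let $h=v_\Gamma$.*

*(a) If $\alpha\notin\Gamma$ has order at most $g$, then $v_\alpha=0$.*

*(b) The law of $h$ is symmetric. Its coordinates are uncorrelated polynomials of degree $g$ in the tag variables, each with variance $\asymp M_j$. At level $\rho$, $h\in\{0,\pm1\}$.*

*(c) For all $\theta\in\mathbb R^{\mathcal K}$, we have $\mathbb E\langle v,\theta\rangle^2\lesssim m|\theta|^2$.*

*Proof.* Let $Y(t)$ be the contribution to $y$ from placements inside a box with filling $t$. Then

$$
v=\sum_{t\in\{\pm1\}^g}t_1\cdots t_g\,Y(t).\tag{8}
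$$

For a non-host species $a$, the centred occupation of site $z$ is a term independent of $t$ plus $\frac12\sum_{i:a_i=a}t_iX_i(z)$. Equation (8) annihilates a monomial in $t$ unless every $t_i$ has odd exponent. Hence $v_\alpha=0$ for orders below $g$. At order $g$,

$$
v_\alpha=\sum_x\sum_\pi\prod_{u\in A}X_{\pi(u)}(x+u),\tag{9}
$$

where $\pi:A\to\{1,\dots,g\}$ ranges over the species-preserving bijections. A term can be nonzero only if $x+u\in Z_{\pi(u)}$ for all $u$. This forces $\alpha\in\Gamma$ and proves (a).

Distinct admissible triples $(\alpha,x,\pi)$ give distinct monomials. These are orthogonal, because sites are independent, $\mathbb EX_i(z)=0$, and $X_i(z)X_{i'}(z)=0$ for $i\ne i'$. Each has variance $\varepsilon^g$.

For $j<\rho$, the translations placing $A$ in the core form a rectangular block with sides between $2^\rho$ and $2^{\rho+1}$. Each admissible $\pi$ fixes $x$ modulo $2^j$, and at least one $\pi$ is admissible when $\alpha\in\Gamma$. So Eq. (9) has between $M_j$ and $8g!M_j$ terms. For $j=\rho$ it has exactly one term. Replacing $X_1$ by $-X_1$ negates $h$ and preserves the law of the tags. This proves (b).

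For fixed $t$, centred products on different site sets are uncorrelated. Each cluster has $O(m)$ placements in the box, and each site set supports at most $s^k$ clusters. Thus $\mathbb E\langle Y(t),\theta\rangle^2\lesssim m|\theta|^2$, and (c) follows from Eq. (8). ∎

The next lemma shows that a bank can push its correlations in every direction.

**Lemma 2.** *There are constants $\gamma,C_2>0$ such that the following holds for all sufficiently large $C_1$. A bank of $K\ge C_1\lambda^k|\Gamma|$ switches at level $j$ satisfies*

$$
\sum_{i=1}^K|\langle h_i,\theta\rangle|\ge\gamma K\sqrt{M_j}\,|\theta|\quad\text{for all }\theta\in\mathbb R^\Gamma,\qquad
\sum_{i=1}^K|h_i|^2\le C_2\lambda^kK|\Gamma|M_j,\tag{10}
$$

*except with probability at most $\zeta=1/[100Q(\rho+1)]$.*

*Proof.* We use two standard results.

- *Hypercontractivity* [19]. If $f$ has degree at most $k$ in independent finite-valued variables whose outcome probabilities are bounded below, then $\|f\|_p\lesssim p^{k/2}\|f\|_2$ for $p\ge2$.
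- *The Vapnik–Chervonenkis theorem* [20]. For any fixed accuracy, $O(n+\log(1/\zeta))$ independent samples in $\mathbb R^n$ estimate the probabilities of all half-spaces simultaneously, with failure probability at most $\zeta/2$.

For a unit vector $\theta$, Lemma 1 shows that $\langle h,\theta\rangle$ is symmetric with variance $\asymp M_j$. Hypercontractivity with $p=4$ and the Paley–Zygmund inequality give a constant $\kappa>0$ with

$$
\Pr\big(\langle h,\theta\rangle\ge\kappa\sqrt{M_j}\big)\ge\kappa .
$$

Since $\log(1/\zeta)\lesssim\lambda$, the second result applies with accuracy $\kappa/2$. Each of these half-spaces then contains at least $\kappa K/2$ of the $h_i$. This proves the first inequality, with $\gamma=\kappa^2/2$.

For the second, the triangle inequality and hypercontractivity give

$$
\Big\|\sum_i|h_i|^2\Big\|_p\le K\sum_{\alpha\in\Gamma}\|h_\alpha\|_{2p}^2\lesssim p^kK|\Gamma|M_j .
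$$

Apply Markov's inequality with $p=\ln(2/\zeta)\lesssim\lambda$. ∎

**Lemma 3.** *Suppose a bank at level $j<\rho$ satisfies Eq. (10). Suppose also that the residual $D$ on $\Gamma$, just before the bank is visited, obeys*

$$
|D|\le\tfrac14\gamma K\sqrt{M_j}.\tag{11}
$$

*Then every local minimum of $F_\Gamma$ satisfies Eq. (4), and the evolution reaches Eq. (4) in an expected $O(K)$ trials.*

*Proof.* Write $d$ for $d_\Gamma=D-\frac12\sum_i\eta_ih_i$. Flipping switch $i$ lowers the fitness by $G_i=-2\eta_i\langle d,h_i\rangle-|h_i|^2$. Considering the two signs of $\eta_i\langle d,h_i\rangle$ shows that

$$
\max(G_i,0)\ge|\langle d,h_i\rangle|-\eta_i\langle d,h_i\rangle-|h_i|^2 .
$$

Moreover, $\sum_i\eta_i\langle d,h_i\rangle=2\langle d,D-d\rangle\le2|d||D|$. Whenever $|d|>r_\Gamma$, Eqs. (10) and (11) therefore give

$$
\frac1K\sum_i\max(G_i,0)\ \ge\ \frac\gamma2\sqrt{M_j}\,|d|-C_2\lambda^k|\Gamma|M_j\ \ge\ \frac\gamma4\sqrt{M_j}\,|d| .
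$$

So an improving flip exists. A gain $G_i>0$ lowers $|d|$ by at least $G_i/(2|d|)$, so each trial lowers $|d|$ by at least $\gamma\sqrt{M_j}/8$ in expectation. For the random initial states,

$$
\mathbb E|d|\le|D|+\tfrac12\Big(\sum_i|h_i|^2\Big)^{1/2}\lesssim K\sqrt{M_j},
$$

because $K\ge\lambda^k|\Gamma|$. Optional stopping bounds the expected number of trials by $O(K)$. ∎

Switches also disturb clusters of higher order. We bound this disturbance for all states at once.

**Lemma 4.** *For any $n$ independently sampled switches, $\mathbb E\max_\eta|\sum_i\eta_iv_i|\lesssim\sqrt m\,(n+Q)$.*

*Proof.* The maximum equals $\sup_{|\theta|\le1}\sum_i|\langle v_i,\theta\rangle|$. By symmetrization and the contraction inequality [21], its expectation is at most

$$
\sup_{|\theta|\le1}\sum_i\mathbb E|\langle v_i,\theta\rangle|+2\,\mathbb E\Big|\sum_i\epsilon_iv_i\Big|,
$$

where the $\epsilon_i$ are independent uniform signs. By Lemma 1(c), these two terms are $O(n\sqrt m)$ and $O(\sqrt{nQm})$. ∎

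**Proposition.** *Suppose the banks of Eq. (5) fit in the supercell, and the other sites are filled in any way for which $\mathbb E|y^*-\bar y|\le\Delta$. Then the algorithm reaches $n=n^*$ in $O(QN)$ operations with probability at least $1/2$.*

*Proof.* There are at most $Q(\rho+1)$ banks, so all satisfy Eq. (10) with probability at least $0.99$. We verify Eq. (11) for every bank in turn.

*Level $0$.* There are $O(C_3^{g-1}K_*)$ switches of order below $g$, with an implied constant independent of $C_3$. By Lemma 1(a), only these switches affect the residual inherited by a level-$0$ class of order $g$. Lemma 4 and Markov's inequality show that, with probability at least $0.9$, simultaneously for all $g\le k$,

$$
|D|\lesssim\Delta+C_3^{g-1}K_*\sqrt m\lesssim C_3^{g-1}K_*\sqrt m .
$$

The bank has $C_3^gK_*$ switches, so Eq. (11) holds once $C_3$ is large.

*Higher levels.* By Lemma 3, a class $\Gamma'$ at level $j-1$ finishes with residual at most $4C_2\gamma^{-1}\lambda^k|\Gamma'|\sqrt{8M_j}$. Banks of disjoint classes of the same order do not affect one another's coordinates. Each child therefore satisfies Eq. (11) if $C_1\ge16\sqrt8\,C_2/\gamma^2$.

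*Exact completion.* Assume inductively that all orders below $g$ are matched. By Lemma 1(a), they stay matched in every state of the later switches. Consider a level-$\rho$ class $\{\alpha\}$ of order $g$. No unvisited switch affects $y_\alpha$. Equations (2) and (3) thus give

$$
d_\alpha=y^*_\alpha-y_\alpha=n_\alpha^*-n_\alpha\in\mathbb Z
$$

in every state of this bank. By Eq. (10), the bank has $K'\ge\gamma K$ switches with $h_i=\pm1$. As their states vary, $d_\alpha$ takes all values from $D-K'/2$ to $D+K'/2$ in unit steps. Since $|D|\le K'/4$, these integers include zero. This completes the induction on $g$.

*Cost.* Each $v_i$ is computed in $O(Qm)$ operations, and there are $O(N/m)$ switches. Computing $\bar y$ and sorting the classes cost $O(QN)$. Each trial costs $O(Q)$, and the expected total number of trials is $O(N/m)$. Stopping at ten times the bound on the expected cost adds at most $0.1$ to the failure probability. ∎

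*Proof of Theorem 1.* Fix all switch states, and number the boxes within each switch from $1$ to at most $2^{k-1}$. Every placement meets at most one box. Assign it the number of that box, or the number $1$ if it meets none.

The sites used by placements with a given number are independent, with law $(c_a)$. Their contribution to $y_\alpha$ has mean zero and variance $O(N)$. Summing over the box numbers and averaging over the states gives $\mathbb E|\bar y|\lesssim\sqrt{NQ}$, uniformly in the layout. We may thus take $\Delta=|y^*|+O(\sqrt{NQ})$.

The boxes occupy $O(mK_*)$ sites, which is Eq. (7). Since $L\ge CR$, a box embeds in the supercell. Each box placed excludes $O(R^3)$ positions for the next, so greedy placement fits $\gtrsim N/R^3$ separated boxes in $O(N)$ time. Under Eq. (6), with $C$ large and $\delta$ small, this exceeds the number required. The Proposition applies. ∎

### C. Short-range order and limits of the method

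Theorem 1 concerns targets near the random alloy. The Proposition also covers strong order. Let $\mathcal P\subset\mathbb R^{\mathcal K}$ be the convex set of expected centred products over all translation-invariant probability measures on the infinite lattice. Every structure has $y/N\in\mathcal P$, as one sees by translating it at random. Points of $\mathcal P$ are known to be approximable by periodic structures [22]. We obtain exact realization in every large supercell.

**Theorem 2.** *Fix $\mathcal K$ and $0<\tau<1$. If $L$ is sufficiently large, every target with $y^*/N\in(1-\tau)\mathcal P$ is attained exactly.*

*Proof.* Constants here may also depend on $\mathcal K$ and $\tau$. Choose a measure $\mu$ whose vector is $y^*/[(1-\tau)N]$, and put $\ell=\lfloor\sqrt L\rfloor$. The Voronoi cell of $\Lambda$ is convex and contains a Euclidean ball of radius $L/2$. Hence the grid cubes of side $\ell$ in its interior cover a fraction $1-O(\ell/L)$ of it.

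Fill $\lfloor(1-\tau)N/\ell^3\rfloor$ of these cubes with independent samples of $\mu$. Place the switches in the unused cubes, and fill all remaining sites independently as before.

Placements inside the $\mu$-cubes contribute $y^*+O(N/\ell+\ell^3)$ in expectation, with standard deviation $O(\sqrt{N\ell^3})$. Placements crossing their boundaries contribute $O(N/\ell)$. The rest contribute $O(\sqrt N)$ in expected norm, as in the proof of Theorem 1. Since $N\ge L^3$, we may take $\Delta=o(N)$, uniformly in $\mu$. The resulting $o(N)$ boxes fit in the unused cubes, and the Proposition applies. ∎

Thus, away from the boundary of $\mathcal P$, integrality is the only obstruction to inverse design in large cells. Two converse bounds show how far Theorem 1 could be improved. Write $\phi(x)=\mathbf 1[\sigma(x)=1]-c_1$, and let $W$ be a cube of $w=(R+1)^3$ sites on one sublattice.

*The radius is optimal up to a constant.* Suppose $\mathcal K$ contains all pairs within range $R$. Every structure satisfies

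$$
0\le\sum_x\Big(\sum_{u\in W}\phi(x+u)\Big)^2\le wN+\sum_{u\ne u'\in W}y_{\{u,u'\}},
$$

where both sites carry species $1$. These $O(R^3)$ pair correlations therefore cannot all lie below $-N/(w-1)$. Set them to $-2N/(w-1)$, set all other entries to zero, and round the corresponding counts to integers. Rounding changes each entry by $O(1)$. Under Eq. (6), the result is an unattainable target of norm $O(N/R^{3/2})$.

*Polynomial size is necessary.* Suppose $y_\alpha=0$ for all clusters of order at most $k$ and diameter at most $R$. Consider the functions $x\mapsto\prod_{u\in B}\phi(x+u)$ for $B\subset W$ with $|B|=\lfloor k/2\rfloor$. A product of two of them involves at most $k$ sites, so its average equals the random-alloy value. The functions are therefore orthogonal and nonzero, and $N\ge\binom{w}{\lfloor k/2\rfloor}$. This is Rao's argument [23]. For this list $Q=O(R^{3(k-1)})$, so Theorem 1 requires $N$ of order $R^{3k}$ up to logarithms. We do not close the gap between the exponents $3\lfloor k/2\rfloor$ and $3k$.

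### D. FCC multicomponent alloys

Consider equiatomic CuNiCoCr, the test case of Ref. [7]. The ideal number of like second-neighbour bonds of each species is $3N/16$, so matching that shell requires $16\mid N$. Conversely, $16\mid N$ makes all ideal point and pair counts integral. Under Eq. (6), the Warren–Cowley parameters of the first two or more shells can therefore all vanish if and only if $16\mid N$. To match triplets or quadruplets as well, $64\mid N$ or $256\mid N$, respectively, is sufficient.

We have not evaluated the constant in Eq. (6), and it may be large. For pairs, the following formula gives guarantees at explicit sizes. Its quadratic term is the Golay path form [17], which is also known to produce zero-autocorrelation zones [18].

Let $q=p^e$ with $p$ prime and $e\in\{1,2\}$, and label $q$ species by the field $\mathbb F_q$. On a Bravais lattice, take an $L_1\times L_2\times q^2\ell$ supercell in primitive coordinates. Here $L_1,L_2\ge p$ and $\ell$ are powers of $p$. Use division with remainder to write

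$$
x_i=(L_i/p)\beta_i+f_i\quad(i\le e),\qquad x_3=\ell z+f_3,
$$

and put $f_2=x_2$ if $e=1$. Identify $\mathbb F_p^e$ additively with $\mathbb F_q$, so that $\beta\in\mathbb F_q$. Group the base-$p$ digits of $(f_1,f_2,f_3)$, $e$ at a time, into $w_1,\dots,w_\nu\in\mathbb F_q$, padding only the last group with zeros if needed. Fix a bijection $\iota:\{0,\dots,q-1\}\to\mathbb F_q$ and set

$$
\sigma(x)=\beta+\sum_{n=0}^{z-1}\iota(\lfloor n/q\rfloor)+\iota(z\bmod q)\,w_1+\sum_{i=1}^{\nu-1}w_iw_{i+1}.\tag{12}
$$

Let $H$ be the group of $q$ translations of the supercell that change only $\beta$.

**Theorem 3.** *The structure (12) is exactly equiatomic and can be written in $O(N)$ operations. For every $r\notin H$ with $|r_3|\le\ell$, each ordered pair of species occurs exactly $N/q^2$ times as $(\sigma(x),\sigma(x+r))$.*

*Proof.* The last sum can be tabulated by appending one digit at a time, which gives the time bound. Translations in $H$ add each constant of $\mathbb F_q$ to $\sigma$. This proves the composition claim. It also reduces the pair claim to showing that $\sigma(x+r)-\sigma(x)$ is equidistributed.

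Mark the coordinates of $x+r$ with primes. Then $z'-z\in\{0,\pm1\}$ modulo $q^2$. We partition the sites into sets of size $q$ on which the difference takes every value once.

- If $z'=z\pm1$, translate $x$ by multiples of $q\ell$ along the third axis. Only the second term of Eq. (12) changes. That term is periodic in $z$, since its full sum is $q\sum_{a\in\mathbb F_q}a=0$. Its increment between $z$ and $z'$ runs through $\mathbb F_q$.
- If $z'=z$ and $w_1'\ne w_1$, vary $z\bmod q$. The difference is a constant plus $\iota(z\bmod q)(w'_1-w_1)$.
- Otherwise $z'=z$, and since $r\notin H$ there is a first index $i>1$ with $w_i'\ne w_i$. Vary the common digit $w_{i-1}$ in both sites. This preserves $r$ and $i$, and the difference is a constant plus $w_{i-1}(w_i'-w_i)$. ∎

For FCC, measure squared distances in units of the squared nearest-neighbour distance. The planes of constant $x_3$ are close-packed, with squared spacing $2/3$. The excluded vectors with $r_3=0$ form a triangular lattice. In each cell below, its spacing is $L_1/p$. Hence every shell of squared radius less than $\min\{\frac23(\ell+1)^2,(L_1/p)^2\}$ is matched. The FCC squared radii below 54 are the positive integers other than 14, 30 and 46, which gives the following values.

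| Species | Supercell | Atoms | Consecutive shells with all Warren–Cowley parameters zero |
|---|---|---|---|
| 4 | $4\times4\times32$ | 512 | at least 3 |
| 4 | $8\times8\times64$ | 4,096 | at least 14 |
| 4 | $16\times16\times128$ | 32,768 | at least 50 |
| 5 | $25\times5\times125$ | 15,625 | at least 22 |

These structures are algebraically ordered, and Theorem 3 does not control their multisite correlations. Those are covered by Theorem 1.

## IV. Conclusions

Planted mutations turn evolutionary structure generation into an exact method. On any crystal lattice, and for clusters of any fixed order, a perfect SQS exists in every supercell satisfying Eq. (6) and the unavoidable integrality conditions. It is generated in time linear in the number of atoms, and the number of such structures accounts for the full ideal mixing entropy. Prescribed short-range order is also attained exactly. These guarantees go beyond the approximate output of NESs and later stochastic generators, and beyond the sizes accessible to exhaustive search. Practical constants for the general algorithm and the optimal dependence of $N$ on $R$ remain open.
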